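# The Depth That Graph Neural Networks Need to Solve Random Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent benchmarks on random $K$-SAT and $q$-coloring run graph neural networks (GNNs) for a number of iterations proportional to the number $N$ of variables, and estimate their algorithmic thresholds numerically. We prove that, for every $K\ge3$ and every $q\ge3$, the number of iterations that a GNN needs jumps at an exact threshold density. Below it, $\Theta(\log\log N)$ iterations are necessary and sufficient to find a solution. At and above it, every message-passing network needs $\Omega(\log N)$ iterations, whatever its width and weights. The optimal residual energy decays doubly exponentially with the depth in the first regime, and at most exponentially in the second. For coloring, the threshold is $(1+o(1))\,q\ln q$. The main tool is a local algorithm that turns near-solutions with few frozen variables into exact solutions.

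## 1 Introduction

Random constraint satisfaction problems (CSPs) are a standard test for search algorithms, because one parameter, the density of constraints, controls their hardness. Statistical physics describes how the solution space changes as the density grows [1]. A heuristic is then summarized by its *algorithmic threshold*, the largest density at which it solves large instances.

Skenderi et al. [2] recently measured such thresholds for GNN solvers on random $K$-SAT and $q$-coloring ($q$-col). They found that the networks trail classical heuristics, and that their performance degrades unless the number of iterations grows with $N$. They therefore used $2N$ iterations, and noted that the barrier of Gamarnik [3], which assumes constant depth, no longer applies. These measurements concern particular trained networks, and leave two questions open. **How fast must the depth of the best possible GNN grow with $N$? Do GNNs, as a class, have a well-defined algorithmic threshold?**

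In this paper we show that the two questions are linked. The necessary depth is of order $\log\log N$ up to a threshold density, and at least of order $\log N$ from there on. No intermediate scaling occurs at any density. This holds for all $q,K\ge3$, including the values used in the benchmark.

Earlier barriers come from the overlap gap property [3–6]. They require large degrees or large $K$, and locate thresholds only asymptotically. The closest results to ours are in distributed computing. Coloring trees of maximum degree $\Delta$ with $\Delta$ colors takes $\Theta(\log\log n)$ randomized rounds for a large constant $\Delta$ [7, 8]. Chang and Pettie [9] showed that sublogarithmic algorithms can be accelerated through the Lovász local lemma, for which fast algorithms are known on trees [10] and on general graphs [11].

That acceleration starts from an algorithm that works on *every* bounded-degree input, so that a failure can be cured by resampling its random bits. A network for random instances may fail with certainty on rare neighborhoods, and the instance cannot be resampled. We replace resampling by a different mechanism: a sufficiently accurate network must leave almost all variables unfrozen, and this freedom is enough to remove the remaining errors.

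## 2 Results

### 2.1 Ensembles and networks

An instance is a factor graph $F$ with $N$ variables and $M=\mathrm{round}(dN/k)$ independent constraints, each on $k$ distinct uniformly random variables.

- For $q$-col, $k=2$ and $d=c$ is the mean degree. We put $Q=q$.
- For $K$-SAT, $k=K$, $d=K\alpha$, and the literals have independent fair signs. We put $Q=2^K$.

These are the ensembles of [2], except that we allow repeated edges in $q$-col. No edge is repeated with probability bounded away from zero, so our results also hold for simple graphs. We write w.h.p. for probability tending to one as $N\to\infty$, and set
$$b=d+k+Q,\qquad \lambda=b^{5000k}.$$

Every node receives an independent feature, uniform on $[0,1]$. In one *iteration*, messages go from variables to constraints and back. States may be stored on nodes or on directed edges, and the updates are arbitrary permutation-equivariant maps. An iteration of NeuroSAT, or a graph convolution layer, is of this form.

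After $T$ iterations, the output of a variable is a function of its radius-$2T$ neighborhood in the universal cover of $F$, the tree of non-backtracking walks. We call any such function a *rule of depth $T$*. A rule may depend on $N$ and $d$.

Seen from a constraint, $F$ converges locally to a Galton–Watson tree $\mathbb T$. Let $e_T(d)$ be the infimum, over rules of depth $T$, of the probability that the root constraint of $\mathbb T$ is violated. This is the best limiting residual energy after $T$ iterations. Define
$$d_{\rm GNN}=\sup\{d:\ e_T(d)<\lambda^{-T}\text{ for some }T\ge1\}.\tag{1}$$
We write $c_{\rm GNN}=d_{\rm GNN}$ for $q$-col and $\alpha_{\rm GNN}=d_{\rm GNN}/K$ for $K$-SAT.

### 2.2 Scaling of the depth with the size

**Theorem 1.** *Fix $q\ge3$ or $K\ge3$. Then $0<d_{\rm GNN}<\infty$, and the following hold.*

*(a) If $d<d_{\rm GNN}$, some GNN finds a solution w.h.p. in $O(\log\log N)$ iterations. It consists of a fixed number of weight-tied ReLU blocks with sum aggregation. Their widths and weights do not depend on $N$, except for one block of size $\mathrm{polylog}\,N$ in the case of $q$-col.*

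*(b) For every $d>0$ there is $\gamma>0$ such that any rule of depth $T\le\gamma\ln\ln N$ finds a solution with probability at most $\exp(-\Omega(N^{0.7}))$.*

*(c) If $d\ge d_{\rm GNN}$, the same bound holds for every $T\le \ln N/(20\ln\lambda)$.*

By a union bound, (b) and (c) remain true if all nodes receive $N^{2/3}$ common bits that depend arbitrarily on the instance and the features. This covers shared weights optimized separately for each instance, as well as global pooling or normalization statistics, within that bit budget.

For colorable graphs the order $\log N$ in (c) is optimal. There $c>1$ (see Sec. 4.7), so the diameter is $O(\log N)$ w.h.p. [12]. After that many iterations a network of unrestricted width can reconstruct each component and solve it.

The same threshold governs the residual energy.

**Theorem 2.** *If $d<d_{\rm GNN}$, there are $A_1,A_2>1$ such that $\exp(-A_1^T)\le e_T(d)\le\exp(-A_2^T)$ for all large $T$. If $d\ge d_{\rm GNN}$, then $e_T(d)\ge\lambda^{-T}$ for all $T\ge1$.*

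In particular the threshold does not depend on our choice of $\lambda$: we have $d<d_{\rm GNN}$ exactly when $e_T(d)^{1/T}\to0$.

### 2.3 Extracting the algorithmic threshold

A single rule of finite depth can certify that $d<d_{\rm GNN}$. The test uses a finite-depth notion of frozen variables, related to whitening [13].

A *cone* is one side of an edge in a tree, rooted at the endpoint on that side. Fix an assignment $\sigma$ and an even $L\ge0$. For a variable $x$ in a constraint $a$, consider the cone of $x$ away from $a$. Let $\Omega(x\to a)$ be the set of values that $x$ can take when:

- the variables of the cone at depth at most $L$ may be reassigned;
- those at depth $L+2$ keep their values in $\sigma$;
- all constraints of the cone at depth at most $L+1$ must be satisfied.

The constraint $a$ is *$L$-defective* if $\sigma$ violates it, or if $|\Omega(x\to a)|\le1$ for one of its variables $x$. Throughout, $w=2L+8$.

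**Theorem 3.** *Fix $d>0$ and an even $L\ge0$.*

*(a) There is a GNN which, w.h.p., turns every assignment with at most $b^{-200w}M$ $L$-defective constraints into a solution in $O(\log N)$ iterations.*

*(b) Suppose that, under some rule of finite depth, the root of $\mathbb T$ is $L$-defective with probability less than $b^{-200w}$. Then $d<d_{\rm GNN}$.*

The bound in (b) does not depend on the depth of the rule. The rule may be a trained network, or a fixed number of parallel sweeps of a classical local heuristic. Whenever it passes the test at some density, a GNN solves that density exactly in $O(\log\log N)$ iterations.

### 2.4 Comparison with other thresholds

Ref. [2] estimates thresholds both from the solving probability and from the residual energy. Let $c_E(q)=\sup\{c: e_T(c)\to0\}$ be the threshold of the second kind, for $q\ge2$ colors.

**Corollary 4.** *For every $q\ge3$,*
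$$c_E(q-1)\le c_{\rm GNN}(q)\le c_E(q).$$
*As $q\to\infty$, $c_{\rm GNN}(q)=(1+o(1))\,q\ln q$. As $K\to\infty$, $\alpha_{\rm GNN}\le(\kappa^*+o(1))\,2^K\ln K/K$, where $\kappa^*\approx4.911$ is the constant of [5].*

Solutions exist up to $(2+o(1))\,q\ln q$ and $(1+o(1))\,2^K\ln2$, respectively [14, 15]. For large $q$ or $K$, part (c) of Theorem 1 therefore covers a wide satisfiable range. For large $q$, a GNN with $O(\log\log N)$ iterations matches, to leading order, the clustering threshold and the best known polynomial-time algorithms [1, 16].

## 3 Discussion

Our results refine the conclusions of [2] in three ways.

- The depth must grow with $N$ at every density, but below $d_{\rm GNN}$ it need only grow like $\log\log N$. A need for $2N$ iterations in that range reflects the architecture or its training.
- The constant-depth barrier extends to logarithmic depth, with a matching algorithm at every smaller density.
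- The threshold is detected at finite depth, through (1) or Theorem 3.

Several points remain open. We do not compute $d_{\rm GNN}$ for the small values of $q$ and $K$ in the benchmark, nor prove that it lies strictly below the satisfiability threshold there. We construct networks, but do not show that training finds them. Our constants are far too large to be informative at the benchmark sizes.

Finally, we prove no barrier at depth $2N$, or for networks with a trainable embedding at each node. It would be interesting to know whether $c_{\rm GNN}=c_E$, and whether depth beyond $\log N$ raises the threshold of networks of modest width.

## 4 Methods

Paths, distances and cones are taken in the universal cover of $F$, unless we refer to a ball of $F$ itself. A path is thus a non-backtracking walk in $F$. The sets built by the algorithm are lifts of sets of nodes of $F$, and their sizes are counted in $F$.

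### 4.1 The local limit

The root constraint of $\mathbb T$ has $k$ children. Each variable has a Poisson($d$) number of child constraints, and each other constraint has $k-1$ child variables. Signs and features are independent. We use three standard facts.

**(F1)** Local statistics of $F$ converge in probability to their values on the limiting tree. Moreover, fix a constraint, or a cone specified by a constraint, one of its $k$ slots and a direction. The probability that its first $r$ levels embed in $F$ as a given tree with $s\le N^{1/3}$ nodes is $1+O(s^2/N)$ times the Galton–Watson probability. This follows by breadth-first exploration, comparing binomial with Poisson offspring.

**(F2)** In $\mathbb T$, or in a cone of either type, the number $n_r$ of nodes within distance $r$ of the root satisfies $\mathbb E\,n_r^2\le b^{2r}$. Indeed, the $L^2$ norm of the generation size grows by a factor of at most $\max(k,d+1)\le b-1$ at each step.

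**(F3)** If the root of $\mathbb T$ has a local property with probability $p$, then some constraint within distance $r$ has it with probability at most $b^r\sqrt p$. By invariance under rerooting, the expected number of such constraints is at most $\mathbb E[n_r\mathbf 1\{\text{the root has the property}\}]$. Now apply Cauchy–Schwarz and (F2).

### 4.2 Lower bounds on the depth

**Lemma 5.** *If $e_T(d)\ge N^{-1/20}$ and $b^{4T+2}\le N^{1/20}$, any rule of depth $T$ finds a solution with probability at most $\exp(-\Omega(N^{0.7}))$.*

*Proof.* Put $\rho=2T+1$ and $s=2N^{1/10}$. Whether a constraint is violated depends only on its $\rho$-ball in $F$. Let $Y$ be the largest number of violated constraints with pairwise disjoint $\rho$-balls.

By (F2) and Markov's inequality, $\mathbb P(n_{2\rho}>s)\le N^{-1/20}/2$. By (F1), a given constraint is therefore violated and has a $2\rho$-ball of at most $s$ nodes with probability at least $N^{-1/20}/3$. Its $\rho$-ball then meets at most $s$ of the $\rho$-balls. Greedy selection gives
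$$\mathbb EY\ge \frac{MN^{-1/20}}{3s}=\Omega(N^{17/20}).$$

Resampling one constraint, with its signs and feature, affects only balls that contain one of its old or new variables. It changes $Y$ by at most $2k$. Resampling the feature of a variable changes $Y$ by at most one. McDiarmid's inequality gives $\mathbb P(Y=0)\le\exp(-\Omega(N^{0.7}))$. ∎

The next lemma adapts Linial's use of graphs that are locally tree-like but not colorable [17].

**Lemma 6.** *For all sufficiently large $d$, $e_T(d)\ge1/(2Q)$ for every $T$. For every $d>0$ there is $A_1>1$ such that $e_T(d)\ge\exp(-A_1^T)$ for every $T\ge1$.*

*Proof.* A fixed assignment violates a random constraint with probability at least $1/Q-o(1)$. Take a large mean degree $d_0$. A Chernoff bound and a union bound over at most $Q^N$ assignments show that, w.h.p., every assignment violates at least $M/(2Q)$ constraints. By (F1), $e_T(d_0)\ge1/(2Q)$.

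Now let $d\le d_0$, $b_0=d_0+k+Q$ and $s=4Qb_0^{2T+1}$. At degree $d_0$, any rule of depth $T$ fails on balls of radius $2T+1$ with at most $s$ nodes with total probability at least $1/(4Q)$, by (F2). On such a ball, the likelihood ratio of degree $d$ to degree $d_0$ is at least $(d/d_0)^s$. Hence $e_T(d)\ge(d/d_0)^s/(4Q)$. ∎

### 4.3 The finite-depth criterion

**Lemma 7.** *The set of $d>0$ for which $e_T(d)<\lambda^{-T}$ for some $T$ is the interval $(0,d_{\rm GNN})$, and $0<d_{\rm GNN}<\infty$.*

*Proof.* First, $e_T$ is nondecreasing in $d$. At degree $d'<d$, each variable can use its feature to simulate Poisson($d-d'$) additional constraints, with independent cones of degree $d$ attached. A rule for degree $d$ can then be applied. Since $\lambda$ increases with $d$, the set is closed downwards.

The law of a finite ball is continuous in $d$ in total variation, so $e_T$ is continuous and the set is open. It is bounded by Lemma 6.

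A rule of depth one can satisfy every isolated constraint, using the features to break ties. Thus $e_1(d)\le1-e^{-kd}$, which tends to zero as $d\to0$, while $\lambda$ stays bounded. The set is therefore nonempty. ∎

**Lemma 8.** *Suppose a rule of depth $T$ violates the root with probability $p<\lambda^{-T}$, and put $L=2T$. Then the root is $L$-defective with probability less than $b^{-200w}$.*

*Proof.* Let $x_1,\dots,x_k$ be the variables of the root $a$. The outputs at depth $L+2$ in the cone of $x_i$ depend only on that cone. So the sets $\Omega_i=\Omega(x_i\to a)$ are i.i.d. and independent of the signs of $a$.

Let $f=\mathbb P(|\Omega_1|\le1)$. When $|\Omega_i|\le1$, choose $\omega_i$ with $\Omega_i\subseteq\{\omega_i\}$. With probability at least $f^k/Q$, all $k$ sets have at most one element and $(\omega_1,\dots,\omega_k)$ violates $a$. For $K$-SAT this follows from the random signs, and for $q$-col from Cauchy–Schwarz.

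On this event, the rule violates a constraint within distance $L+2$ of $a$. Otherwise its values would lie in the sets $\Omega_i$ and would satisfy $a$. By (F3),
$$f^k/Q\le b^{L+2}\sqrt p .$$
The root is therefore defective with probability at most $p+kf\le b^wp^{1/(2k)}<b^{w-2500T}$. Since $w=4T+8\le12T$, this is at most $b^{-200w}$. ∎

### 4.4 The repair algorithm

The algorithm builds a sparse region around the defects, solves it, and absorbs the resulting changes in disjoint cones outside it. Growing a set and then pruning it is an idea of Chang et al. [10]. The trimming step is a form of tree contraction [18].

A node $x$ *sees* a set $Y$ within $r$ in the direction of a neighbor $y$ if some path $x,y,\dots$ of length at most $r$ ends in $Y$.

One round of *$m$-trimming* removes from $Y$ all nodes of degree at most one in $Y$, and all nodes on a path of $m$ nodes that each have degree two in $Y$.

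A *fork of height $j$* is a subtree obtained from the rooted complete binary tree of height $j$ by replacing each edge with a path of length between $1$ and $4w$.

**Algorithm.** The inputs are an assignment $\sigma$, an even $L$, and an integer $\tau\ge2$.

1. Let $S$, the set of *seeds*, consist of all variables of $L$-defective constraints.
2. Put $U_0=S$. Let $U_{t+1}$ be the union of all paths of length at most $6w$ with both ends in $U_t$, including paths of length zero. Compute $U_\tau$.
3. Put $V_0=U_\tau$. Let $V_{i+1}$ consist of $S$ and of the nodes of $V_i$ that see $V_i$ within $2w$ in at least three directions. Put $V=V_{2\tau}$.
4. Let $B$ be the union of all paths of length at most $w$ with both ends in $V$.
5. Apply $3\tau$ rounds of $3$-trimming to $B$. The *layer* of a node is the round in which it is removed.
6. Reassign the variables of $B$ to satisfy all *interior* constraints, those with every variable in $B$.
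7. A *boundary* constraint $a$ has variables both in and outside $B$. Give each of its outside variables $x$ a value in $\Omega(x\to a)$ that satisfies $a$, and make the corresponding reassignment in the cone of $x$.

Steps 6 and 7 are specified in the following proof.

**Proposition 9.** *If $U_{\tau+1}$ contains no fork of height $\tau-1$, the algorithm returns a solution.*

*Proof.* **Pruning removes the last nodes added.** The *rank* of a node is the least $t$ for which it belongs to $U_t$. We claim the following for $j\le\tau-1$. Let $x\in V_{2j}$ have rank at least $j+1$, and declare any neighbor of $x$ its parent. Then some $z\in U_\tau$, equal to $x$ or at most $2w$ below it, is the root of a downward fork of height $j$ in $U_{\tau+1}$.

For $j=0$, take $z=x$. For the induction step, let $x\in V_{2j+2}$ have rank $\rho\ge j+2$. It is not a seed, so it sees nodes $x_1,x_2\in V_{2j+1}$ within $2w$ through two different children. If both have rank at least $\rho-1$, put $z=x$.

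Otherwise, say $x_1$ has rank at most $\rho-2$. Then no node within $4w$ of $x$ in the direction of $x_2$ has rank at most $\rho-2$, since this would put $x$ in $U_{\rho-1}$. In particular $x_2$ is not a seed. It sees two nodes of $V_{2j}$ within $2w$ through different children, and both have rank at least $\rho-1$. Put $z=x_2$.

In either case, apply the induction hypothesis to the two nodes seen by $z$. The roots of the resulting forks lie in $U_\tau$, within $4w$ of $z$. The connecting paths lie in $U_{\tau+1}$, which proves the claim.

Taking $j=\tau-1$ shows that $V\subseteq U_{\tau-1}$. It follows that *no node outside $V$ sees $V$ within $2w$ in three directions*. For a node of $U_\tau$, this holds because it was pruned. Any other node that saw $V$ in even two directions would have entered $U_\tau$.

**Every path of length at most $w$ with both ends in $B$ lies in $B$.** Otherwise there is such a path $P$ whose interior is nonempty and disjoint from $B$. Its ends are not both in $V$, so let $x\notin V$ be one of them.

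By step 4, $x$ sees $V$ within $w$ in two directions that start in $B$. The other end of $P$ is in $V$, or is joined to $V$ inside $B$ by a path of length at most $w$. So $x$ also sees $V$ within $2w$ along $P$. This third direction is a contradiction.

**The interior constraints can be solved.** Let $B_n$ be what remains after $n$ rounds of step 5. Take $x\in B_{n+3}$ with any choice of parent. It has a child $x'\in B_{n+2}$, which has a child $x''\in B_{n+1}$. All three nodes survive round $n+1$, so one of them has degree at least three in $B_n$, and hence two children in $B_n$.

By induction, a node of $B_{3j}$ yields a fork of height $j$ in $B\subseteq U_{\tau+1}$. Therefore step 5 removes all of $B$. By the definition of trimming, each node of $B$ has at most two neighbors in its own or later layers, and at most one in strictly later layers. Interior constraints belong to $B$, by the previous part.

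For $K$-SAT, let each variable of $B$ satisfy its neighboring clause in a strictly later layer, if there is one. An interior clause has $K\ge3$ neighbors in $B$. One of them lies in an earlier layer and satisfies it.

For $q$-col, let $a$ be an interior constraint joining $x$ to $y$, where the layer of $y$ is no earlier than that of $x$. Then the layer of $a$ is no earlier than that of $x$, since otherwise $a$ would have two later neighbors. Thus each vertex has at most two graph neighbors in its own or later layers.

The graph of edges within layers has maximum degree two. Given distinct labels of $O(\log N)$ bits, it has an auxiliary proper $3$-coloring computable in $O(\log^*N)$ rounds [19]. Process the layers from last to first, and each layer in the order of the auxiliary colors. Every vertex has at most two previously colored neighbors in $B$, so $q\ge3$ colors suffice.

**The boundary can be absorbed.** Since $S\subseteq B$, no boundary constraint is defective. Each set $\Omega(x\to a)$ in step 7 therefore has at least two values, and one of them satisfies $a$.

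Consider the non-backtracking walks in $F$ that start at a boundary constraint $a$, move to an outside variable $x$, and continue for at most $L+2$ further steps. Any such walk can be preceded by a variable $u\in B$ of $a$. It contains no variable of $B$, because otherwise $x$ would lie on a path of length at most $w$ between nodes of $B$. In particular, the constraints after $a$ on the walk have no variable in $B$.

Distinct walks have distinct endpoints. To see this, suppose two of them end at the same node. Neither is a final segment of the other, since a boundary constraint occurs only at the start of a walk. Delete their common final segment, and join the remaining parts to their preceding variables $u,u'\in B$. The result is a path through $x$ of length at most $2(L+4)=w$, a contradiction.

The cones used in step 7 thus embed disjointly in $F$ down to depth $L+2$, and avoid the variables of $B$. Their reassignments are compatible, and they satisfy every boundary constraint and every constraint inside these truncated cones. Any remaining non-interior constraint has no variable in $B$ and no changed variable. It is not defective, so it stays satisfied. ∎

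### 4.5 Absence of forks

The *closure* of a set is the union of the sets $U_t$ obtained from it by repeating step 2 indefinitely. Controlling such a closure by the sparsity of small subgraphs goes back to Łuczak [20].

**Lemma 10.** *W.h.p., the following holds for every set $S$ of at most $b^{-198w}N$ nodes and every $j\ge1$. At most $(1-1/(64w))^{j-1}N$ nodes are roots of forks of height $j$ in the closure of $S$.*

*Proof.* Put $m=8w$ and $\varepsilon=1/(6m)$. We count sets of $n$ nodes that span more than $(1+\varepsilon)n$ edges. There are at most $(b^2N/n)^n$ choices for the nodes, and at most $2^{kn}\le b^n$ choices for the constraint slots that form the edges. These slots all fall on the chosen variables with probability at most $(n/N)^{(1+\varepsilon)n}$. The expected number of such sets is at most
$$\big[b^3(n/N)^\varepsilon\big]^n .$$
For $n\le b^{-192w}N$ this is at most $b^{-n}$, and it tends to zero for each fixed $n$. Hence, w.h.p., no such set exists in this range.

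Build the closure by adding one path at a time, with ends in the current set and interior outside it. Each addition contributes at most $6w$ nodes, and at least one more edge than nodes. After $2|S|$ additions we would have at most $(12w+1)|S|$ nodes, and at least $|S|$ more edges than nodes. This contradicts the sparsity just proved. So the closure has at most $b^{-197w}N$ nodes, and all its subsets are sparse.

Consider a subset with $n$ nodes. Let $n_1$ count its nodes of degree at most one, and let $D$ be the sum of its degrees that are at least three. Sparsity gives $D\le6\varepsilon n+6n_1$.

The degree-two nodes that survive $m$-trimming lie in at most $(D+n_1)/2$ chains, each with fewer than $m$ nodes. The total number of survivors is therefore at most
$$m(D+n_1)/2\le n/2+\tfrac72mn_1 .$$
At least $n_1$ nodes are removed. Combining the two bounds shows that at least $n/(2+7m)\ge n/(64w)$ nodes are removed.

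Finally, one round preserves the top $j-1$ levels of any fork of height $j\ge2$, since the degree-two chains there have fewer than $8w$ nodes. The root of the fork thus survives $j-1$ rounds, and the lemma follows. ∎

Lemma 10 holds for arbitrary seeds. When they come from a rule of finite depth, independence improves its exponential decay to a doubly exponential one.

**Lemma 11.** *Let $\sigma$ be produced by a rule satisfying the hypothesis of Theorem 3(b). There is $\tau=O(\log\log N)$ such that, w.h.p., $U_{\tau+1}$ contains no fork of height $\tau-1$.*

*Proof.* Choose $r_0$ such that membership in $S$ is determined within distance $r_0$. For a cone with root $x$, let $S_x$ consist of all its nodes at depth at most $r_0$, together with its deeper seeds. This set depends only on the cone. Call the cone *$j$-bad* if $x$ is the root of a downward fork of height $j$ in the closure of $S_x$.

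**The probability of being $j$-bad tends to zero.** Mark the nodes of $F$ independently with probability $\eta>0$, and add their $r_0$-neighborhoods to $S$. By (F1) and (F2), we can fix $\eta$ so small that the enlarged set has at most $b^{-198w}N$ nodes w.h.p.

Being the root of a fork in the closure is an increasing limit of local events. By Lemma 10 and (F1), its probability on the limiting tree tends to zero as $j\to\infty$, for either type of root.

A cone has the law of the variable-rooted limit, or of $\mathbb T$ with one branch removed. Independently of the cone, its root is marked with probability $\eta$, and then the enlarged set contains $S_x$. Hence $\eta\,\mathbb P(j\text{-bad})\to0$. Fix $j_0$ such that $\mathbb P(j_0\text{-bad})\le b^{-8w}/2$ for both types of cone.

**The decay is doubly exponential.** Say that a cone has *level $0$* if it is $j_0$-bad. It has *level $i+1$* if two disjoint subcones, rooted within depth $4w$, have level $i$. Let $h_i$ be the larger of the probabilities of level $i$ for the two types. Disjoint subcones are independent, so (F2) gives
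$$h_{i+1}\le b^{8w}h_i^2,\qquad\text{and hence}\qquad h_i\le2^{-2^i}.\tag{2}$$

Inside any cone, $U_t$ is contained in the set obtained from $S_x$ by $t$ growth steps. This follows by induction, because a path entering the cone passes through $x\in S_x$. A downward fork of height $i+j_0$ in $U_{\tau+1}$ therefore forces level $i$ at its root. This is certified by the first
$$r=4w(i+j_0)+6w(\tau+1)+r_0$$
levels of the cone.

**Transfer to the finite graph.** Take $i=\lceil\log_2(2\log_2N)\rceil$ and $\tau=i+j_0+3$, so that $h_i\le N^{-2}$ and $r=O(\log\log N)$.

W.h.p. the maximum degree is at most $\ln N$, so all balls of radius $r+8w+1$ in $F$ have $N^{o(1)}$ nodes. W.h.p. each of them also contains at most one cycle. Indeed, two cycles would give a connected subgraph with $O(r)$ nodes and one more edge than nodes, and the expected number of these is $b^{O(r)}/N=o(1)$.

A fork of height $\tau-1$ contains four forks of height $i+j_0$ in disjoint cones. Consider the ball of radius $r+8w+1$ in $F$ around its root. Either the ball is a tree, or its universal cover is a line with finite trees attached. In the second case, every cone that meets the line contains one of its two ends, so at most two of the four cones meet it.

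In both cases, one of the four cones embeds in $F$ as a tree down to depth $r$ and certifies level $i$. By (F1) and (2), this has probability $O(N^{-2})$ for each of the $2kM$ directed edges. A union bound finishes the proof. ∎

### 4.6 Implementation as a GNN

Any rule of finite depth can be approximated by a *finite* rule. Such a rule reads finitely many digits of each feature, and returns a default value if it encounters a degree above a fixed cutoff. The output changes with arbitrarily small probability, so by (F3) the strict inequality in Theorem 3(b) is preserved. A finite rule is computed by passing the finitely many possible types of truncated cones as messages.

The repair algorithm also needs only finitely many message types, apart from the auxiliary coloring.

- The sets $\Omega$ are computed from the leaves upwards, by dynamic programming over a bounded depth.
- Growth, pruning and trimming use flags and bounded distance counters.
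- Layers are stored as orientations of the edges. In step 6 a vertex waits until its predecessors are colored.
- Step 7 runs from the top down. Each variable takes a feasible value, choosing one that satisfies its parent constraint whenever possible.

Each update depends on the sender's state and on the numbers of incoming messages of each type, counted up to a fixed cap. With one-hot messages, sum aggregation gives these counts. An edge subtracts its own contribution, and ReLU units impose the cap. The remaining map has a finite domain, so a fixed ReLU network computes it exactly.

For $q$-col, the auxiliary coloring uses $\lceil3\log_2N\rceil$ further digits of each feature as a label. These labels are distinct w.h.p. The updates of [19] are Boolean circuits of size $\mathrm{polylog}\,N$, and so are ReLU networks of that size.

For fixed $L$, the whole algorithm takes $O(\tau+\log^*N)$ iterations.

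### 4.7 Proofs of the main results

**Theorem 1.** The bounds on $d_{\rm GNN}$ are in Lemma 7. For (a), Lemmas 7 and 8 provide a rule satisfying the hypothesis of Theorem 3(b). Apply Lemma 11, Proposition 9 and Sec. 4.6.

Part (b) follows from Lemmas 5 and 6 with $\gamma=1/(2\ln A_1)$. For (c), Lemma 7 gives $e_T\ge\lambda^{-T}\ge N^{-1/20}$. Also $b^{4T+2}\le\lambda^T\le N^{1/20}$, so Lemma 5 applies. ∎

**Theorem 2.** The lower bounds are Lemmas 6 and 7. For $d<d_{\rm GNN}$, let $C\ln\ln N$ bound the depth in Theorem 1(a). Given a large $T$, put $N=\lfloor\exp(e^{T/C})\rfloor$. A rule of depth $T$ then succeeds with probability close to one, and $b^{4T+2}\le N^{1/20}$. Lemma 5 forces $e_T<N^{-1/20}$, which is the upper bound. ∎

**Theorem 3.** In (a) there are at most $b^{-198w}N$ seeds. Lemma 10 excludes forks of height $\tau-1$ for $\tau=\lceil64w\ln N\rceil+3$, and Proposition 9 applies.

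In (b), Lemma 11 and Proposition 9 give a network of depth $O(\log\log N)$ that succeeds w.h.p. By Theorem 1(c), this requires $d<d_{\rm GNN}$. ∎

**Corollary 4.** Theorem 2 gives $c_{\rm GNN}(q)\le c_E(q)$.

For $c<c_E(q-1)$, take a rule that uses $q-1$ colors and has error probability $p$, and let $L=0$. Each set $\Omega(x\to a)$ contains the unused color. It also contains $\sigma(x)$, unless another constraint at $x$ is violated. By (F3), the root is defective with probability at most $b^2\sqrt p$. Since $p$ can be arbitrarily small, Theorem 3(b) gives $c<c_{\rm GNN}(q)$.

For $c\le1$ the limiting tree is almost surely finite, so two colors achieve $e_T\to0$. Hence $c_E(2)\ge1$, and the preceding argument also shows that $c_{\rm GNN}(q)>1$.

The random greedy algorithm finds an independent set of limiting density $\ln(1+c)/c$ [21]. It inspects no pair of unselected vertices, so it leaves an Erdős–Rényi graph of mean degree $c-\ln(1+c)$. Rules of finite depth approximate it arbitrarily well. Indeed, the status of a vertex depends only on the paths from it along which the random priorities decrease, and the expected number of those of length $n$ is $c^n/(n+1)!$. Spending one color on this set gives
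$$c_E(q+1)\ge c_E(q)+\ln\big(1+c_E(q)\big).$$
Thus $c_E(q)=\Omega(q)$, and summing the increments gives $c_E(q)\ge q\ln q-O(q)$.

For the upper bound, Rahman and Virág [4] proved that local independent sets on the Poisson($c$) Galton–Watson tree have density at most $(1+o(1))\ln c/c$ as $c\to\infty$. If $c<c_E(q)$, take the most frequent color of a rule with error probability $p$ and discard the endpoints of violated edges. This gives a local independent set of density at least $1/q-cp$. Letting $p\to0$ yields $c_E(q)\le(1+o(1))\,q\ln q$.

Finally, fix $\kappa>\kappa^*$ and take $K$ large. Bresler and Huang [5] proved that, at $\alpha=\kappa2^K\ln K/K$, every rule of fixed depth violates w.h.p. more than a fraction $1/(K^22^K)$ of the clauses. By (F1), $e_T$ does not tend to zero at that density. Theorem 2 gives the stated bound on $\alpha_{\rm GNN}$. ∎
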